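\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\SS}{\mathscr{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wto}{\stackrel{\sigma}{\rightharpoonup}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\par\medskip\noindent\framebox{\textbf{#1}}\ }

\title{Minimizing movements along $\Gamma$-converging functionals:
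a necessary and sufficient condition, and reverse approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flei{\ss}ner gave a condition under which the relaxed minimizing movement
scheme along $\Gamma$-converging functionals leads to curves of maximal slope
for the limit. We prove her theorem under a strictly weaker condition, which is
also necessary in the metric topology if the relaxed slope is lower
semicontinuous. When this slope is moreover a strong upper gradient, we show
that \emph{every} curve of maximal slope is obtained from a suitable family.
For $C^1$ functionals on an arbitrary Banach space, perturbations with vanishing
Lipschitz constant suffice. This last statement was conjectured by De Giorgi,
and proved by Flei{\ss}ner and Savar\'e, in finite dimension.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

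Let functionals $\phi_\epsilon$ on a complete metric space $(\SS,d)$
$\Gamma$-converge to $\phi$. Couple the parameter with a time step,
$\epsilon=\epsilon(\tau)\to0$, and write $\phi_\tau:=\phi_{\epsilon(\tau)}$.
The relaxed minimizing movement scheme selects points $u^n_\tau$ with
\begin{equation}\label{eq:scheme}
\phi_\tau(u_\tau^{n+1})+\frac{d^2(u_\tau^{n},u_\tau^{n+1})}{2\tau}
\le \cY_\tau\phi_\tau(u^n_\tau)+\gamma_\tau\tau ,
\end{equation}
where $0<\gamma_\tau\to0$ and
$\cY_\tau\psi(x):=\inf_{y}\{\psi(y)+d^2(x,y)/2\tau\}$. Two questions arise.
For which couplings does the scheme converge to gradient flows of $\phi$?
And which gradient flows of $\phi$ are reached?

\paragraph{Convergence to curves of maximal slope}
Let $g:=|\partial^-\phi|$ be the relaxed slope of $\phi$, and set
$\chi_\tau:=(\phi_\tau-\cY_\tau\phi_\tau)/\tau$. The main theorem of
Flei{\ss}ner \cite[Theorem 3.4]{F} assumes that
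\begin{equation}\label{eq:F}
\liminf_{\tau\to0}\chi_\tau(x_\tau)\ge\tfrac12\, g^2(x)
\quad\text{whenever $x_\tau$ converges to $x$ with bounded energy.}
\end{equation}
It concludes that every limit curve $u$ of \eqref{eq:scheme} satisfies
\begin{equation}\label{eq:EI}
\phi(u(0))-\phi(u(t))\ge\frac12\int_0^t g^2(u(s))\,ds+\frac12\int_0^t|u'|^2(s)\,ds
\qquad(t\ge0).
\end{equation}
If $g$ is a strong upper gradient, $u$ is then a curve of maximal slope.

Conditions on the slopes of $\phi_\epsilon$, in the spirit of \cite{SS}, which
make every coupling admissible, are found in \cite{O,BCGS}; see \cite{GPT} for
time-dependent functionals. Critical couplings for oscillating energies are
analysed in \cite{ABZ}. For continuous-time flows satisfying evolution
variational inequalities, Muratori and Savar\'e \cite{MS} obtain necessary and
sufficient conditions for stability. Their setting is one of convexity and
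uniqueness, neither of which is assumed here.

\paragraph{Reverse approximation}
Gradient flows are in general not unique, and the scheme may miss some of them.
Approximate minimizers were used to recover these in \cite{G}. De Giorgi
\cite[Conjecture 1.1]{DG} conjectured that, for a Lipschitz function
$\phi\in C^1(\R^d)$, every solution of $u'=-\nabla\phi(u)$ is a limit of the
exact scheme along functionals $\phi_\tau$ with $\Lip[\phi_\tau-\phi]\to0$.
Flei{\ss}ner and Savar\'e \cite{FS} proved this. Their proof relies on
Whitney's extension theorem. In infinite-dimensional Hilbert spaces they obtain
the result for \emph{minimal} solutions, which spend no time at critical points
before coming to rest.

\paragraph{Aim of this paper}
We turn the implication \eqref{eq:F} $\Rightarrow$ \eqref{eq:EI} into an
equivalence, with regard to both its hypothesis and its conclusion.
\begin{itemize}
\item We prove \eqref{eq:EI} under a condition strictly weaker than
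\eqref{eq:F}, in the full topological setting of \cite{F}. In the metric
topology, and for lower semicontinuous $g$, the new condition is
\emph{necessary and sufficient} (Theorem \ref{thm:main}).
\item If $g$ is a lower semicontinuous strong upper gradient, the curves
produced by Flei{\ss}ner's theorem are \emph{exactly} the curves of maximal
slope. Any one of them can be made the only limit of the exact scheme by
changing each $\phi_\tau$ at finitely many points (Theorem \ref{thm:reverse}).
\item De Giorgi's statement holds for \emph{every} solution in \emph{every}
Banach space, and the discrete solutions can be made to exist uniquely for all
times (Theorem \ref{thm:DG}).
\end{itemize}

\paragraph{Plan of the paper}
Section \ref{sec:prel} fixes the setting. The three results are proved in
Sections \ref{sec:main}, \ref{sec:reverse} and \ref{sec:DG}. Section
\ref{sec:final} lists what is not settled.

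\section{Preliminaries}\label{sec:prel}

\subsection{Topological assumptions, curves of maximal slope}

As in \cite{AGS,F}, $\sigma$ is a Hausdorff topology on $\SS$ for which $d$ is
sequentially lower semicontinuous, and such that $x_j\wto x$ and
$d(x_j,y_j)\to0$ imply $y_j\wto x$. We write $\sigma=d$ if it is the metric
topology. All functionals take values in $(-\infty,+\infty]$. The local and the
relaxed slope of $\phi$ are
\begin{align*}
|\partial\phi|(x)&:=\limsup_{y\to x}\frac{(\phi(x)-\phi(y))^+}{d(x,y)},\\
g(x)&:=\inf\Big\{\liminf_j|\partial\phi|(x_j):\ x_j\wto x,\
\sup_j\{d(x_j,x),\phi(x_j)\}<\infty\Big\}.
\end{align*}
As is implicit in \eqref{eq:EI}, $g$ is supposed to be Borel along absolutely
continuous curves. It is a \emph{strong upper gradient} if
$|\phi(w(t))-\phi(w(s))|\le\int_s^t g(w)|w'|$ for all such curves $w$, where
$|w'|$ is the metric derivative. In that case a \emph{curve of maximal slope} is
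a locally absolutely continuous curve $u:[0,\infty)\to\SS$ with
$\phi(u(0))<\infty$ which satisfies \eqref{eq:EI}. By Young's inequality,
\eqref{eq:EI} is then an equality, and
\begin{equation}\label{eq:cms}
|u'|=g(u)\ \text{ a.e.},\qquad
\phi(u(s))-\phi(u(t))=\int_s^t g^2(u)\quad(0\le s\le t).
\end{equation}

We shall use Ekeland's principle \cite{E}. If $\Psi$ is lower semicontinuous on
a complete metric space, $\alpha,\beta>0$ and
$\Psi(x)\le\inf\Psi+\alpha\beta<\infty$, then there is $\tilde x$ with
$d(x,\tilde x)\le\alpha$, $\Psi(\tilde x)\le\Psi(x)$ and
$\Psi\ge\Psi(\tilde x)-\beta\, d(\cdot,\tilde x)$.

\subsection{The relaxed scheme}

Fix $u_\star\in\SS$. Given $\tau_j\to0$, we call a sequence $(x_j)$
\emph{controlled} if $\sup_j\{d(x_j,u_\star),\phi_{\tau_j}(x_j)\}<\infty$.
As in the proof in \cite{F}, condition \eqref{eq:F} is understood along all
controlled sequences $x_j\wto x$. The standing hypotheses of \cite{F} are the
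following.

\begin{assumption}\label{ass:basic}
(i) There are $A,B>0$ with $\phi_\tau\ge-A-Bd^2(\cdot,u_\star)$ for all $\tau$.
(ii) Controlled sequences have $\sigma$-convergent subsequences.
(iii) If $x_j\wto x$ is controlled, then
$\liminf_j\phi_{\tau_j}(x_j)\ge\phi(x)$.
\end{assumption}

For the converse statements we also need a hypothesis on $\phi$ alone.

\begin{assumption}\label{ass:phi}
The constant family $\phi_\tau=\phi$ satisfies Assumption \ref{ass:basic}.
Moreover $\liminf_j g(x_j)\ge g(x)$ whenever $x_j\wto x$ and
$\sup_j\{d(x_j,x),\phi(x_j)\}<\infty$.
\end{assumption}

The first part is the usual setting of \cite{AGS}. The second holds, for
instance, if $|\partial\phi|$ has the same semicontinuity property.

We fix initial data with
\[
u^0_\tau\wto u^0,\qquad \sup_\tau d(u^0_\tau,u^0)<\infty,\qquad
\phi_\tau(u^0_\tau)\to\phi(u^0)<\infty .
\]
A step from a point of finite energy is \emph{admissible} if it satisfies
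\eqref{eq:scheme}. For small $\tau$ such steps always exist, and each raises
$\phi_\tau$ by at most $\gamma_\tau\tau$. A \emph{discrete solution} is a
sequence $(u^n_\tau)$ of admissible steps starting from $u^0_\tau$. Its
interpolation is $\bar u_\tau(t):=u_\tau^{\lceil t/\tau\rceil}$. The
\emph{exact} scheme is the one with $\gamma_\tau=0$.

A \emph{limit curve} is a pointwise $\sigma$-limit $u$ of interpolations
$\bar u_{\tau_j}$ with $\tau_j\to0$. We say that the \emph{energies converge},
respectively that the \emph{speeds converge}, if along every such sequence and
for all $t\ge0$
\[
\phi_\tau(\bar u_\tau(t))\to\phi(u(t)),\quad\text{respectively}\quad
\sum_{n<\lfloor t/\tau\rfloor}\frac{d^2(u^n_\tau,u_\tau^{n+1})}{\tau}
\to\int_0^t|u'|^2 .
\]

The next lemma collects the first step of the proof of \cite[Theorem 3.4]{F},
which does not use \eqref{eq:F}; see also \cite[Chapter 3]{AGS}.

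\begin{lemma}\label{lem:apriori}
\begin{enumerate}
\item[(i)] Under Assumption \ref{ass:basic}(i), for each $T$ there is $C_T$ such
that, for small $\tau$, all discrete solutions satisfy
\[
d(u_\tau^n,u_\star)\le C_T,\quad|\phi_\tau(u^n_\tau)|\le C_T,\quad
d^2(u^m_\tau,u^n_\tau)\le C_T|n-m|\tau\qquad(m\tau,n\tau\le T).
\]
\item[(ii)] Under Assumption \ref{ass:basic}, every sequence of discrete
solutions with $\tau_j\to0$ has a subsequence converging to a locally absolutely
continuous limit curve $u$ with $u(0)=u^0$.
\item[(iii)] If $h_j\to0$ and points $z^m_j\in\SS$ satisfy
$z_j^{\lfloor s/h_j\rfloor}\wto w(s)$ for all $s\in[0,t]$, then
\[
\int_0^t|w'|^2\le\liminf_j\sum_{m<\lfloor t/h_j\rfloor}
\frac{d^2(z_j^m,z_j^{m+1})}{h_j}.
\]
If the right-hand side is finite, $w$ is absolutely continuous on $[0,t]$.
\end{enumerate}
\end{lemma}

\section{Main theorem}\label{sec:main}

\subsection{A necessary and sufficient condition}

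We relax \eqref{eq:F} in two ways. The dissipation may be averaged over several
steps, and it may be measured with a modified energy.

\begin{assumption}\label{ass:main}
There are $N_\tau\in\N$ with $h_\tau:=N_\tau\tau\to0$ and functionals
$V_\tau:\SS\to(-\infty,+\infty]$ with the following properties.
\begin{enumerate}
\item[(V1)] $\limsup_{\tau\to0}V_\tau(u^0_\tau)\le\phi(u^0)$.
\item[(V2)] If $x_j\wto x$ is controlled, then
$\liminf_jV_{\tau_j}(x_j)\ge\phi(x)$.
\item[(V3)] If in addition $\sup_jV_{\tau_j}(x_j)<\infty$, and $y_j$ is reached
from $x_j$ in $N_{\tau_j}$ admissible steps, then
$\liminf_jR_{\tau_j}(x_j,y_j)\ge\frac12g^2(x)$, where
\[
R_\tau(x,y):=\frac{V_\tau(x)-V_\tau(y)}{h_\tau}-\frac{d^2(x,y)}{2h_\tau^2}.
\]
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:basic} hold.
\begin{enumerate}
\item[(a)] Under Assumption \ref{ass:main}, every limit curve satisfies
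\eqref{eq:EI}. If $g$ is a strong upper gradient, every limit curve is therefore
a curve of maximal slope; in this case the energies converge if
$V_\tau\ge\phi_\tau$, and the speeds converge if $N_\tau=1$.
\item[(b)] Conversely, let $\sigma=d$ and let Assumption \ref{ass:phi} hold. If
every limit curve satisfies \eqref{eq:EI}, then Assumption \ref{ass:main} holds.
If in addition the energies converge, it holds with $V_\tau\ge\phi_\tau$. If
both energies and speeds converge, it holds with $V_\tau\ge\phi_\tau$ and
$N_\tau=1$.
\end{enumerate}
\end{theorem}

\paragraph{Some comments on the assumption}
For $N_\tau=1$ and $V_\tau=\phi_\tau+W_\tau$ with $W_\tau$ finite, an admissible
step from $x$ to $y$ satisfies
\begin{equation}\label{eq:corrector}
R_\tau(x,y)\ge\chi_\tau(x)+\frac{W_\tau(x)-W_\tau(y)}{\tau}-\gamma_\tau .
\end{equation}
Thus \cite[Theorem 3.4]{F} is the case $W_\tau=0$ of (a). Section
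\ref{subsec:suppl} shows that both relaxations enlarge the set of admissible
couplings. Part (b) is a converse Lyapunov theorem: it shows that no coupling
is lost, but its $V_\tau$ is built from the discrete solutions. The construction
is modelled on the ``required supply'' of Willems \cite{W}.

\subsection{Proof}

We drop the index $\tau$ from $N,h,V,R$. For a discrete solution we write
$z^m:=u_\tau^{mN}$.

\begin{proof}[Proof of (a)]
Let $u$ be a limit curve along $\tau=\tau_j$. Fix $t>0$, and put
$M:=\lfloor t/h\rfloor$ and $K:=\max\{C_t,\phi(u^0)+1+t\}$.

For small $\tau$ we have $R(x,y)\ge-1$ whenever
$d(x,u_\star),\phi_\tau(x),V(x)\le K$ and $y$ is reached from $x$ in $N$
admissible steps. Otherwise Assumption \ref{ass:basic}(ii) would yield a
sequence violating (V3). By (V1) and induction, it follows that
$V(z^m)\le\phi(u^0)+1+mh$ for $m\le M$, and that $R(z^m,z^{m+1})\ge-1$ for
$m<M$. By the definition of $R$,
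\begin{equation}\label{eq:sum}
V(z^M)+\sum_{m<M}\frac{d^2(z^m,z^{m+1})}{2h}+\sum_{m<M}h\,R(z^m,z^{m+1})=V(z^0).
\end{equation}
Lemma \ref{lem:apriori}(i) gives
$d(z^{\lfloor s/h\rfloor},\bar u_\tau(s))\to0$, hence
$z^{\lfloor s/h\rfloor}\wto u(s)$ for $s\le t$. We apply (V2), Lemma
\ref{lem:apriori}(iii), and (V3) with Fatou's lemma. The three terms on the left
of \eqref{eq:sum} then have lower limits at least
\[
\phi(u(t)),\qquad \frac12\int_0^t|u'|^2,\qquad\frac12\int_0^tg^2(u).
\]
Together with (V1) this proves \eqref{eq:EI}.

If $g$ is a strong upper gradient, \eqref{eq:EI} is an equality, so each of the
three terms converges to its lower bound. For $N=1$ this gives the convergence
of the speeds. If $V\ge\phi_\tau$, then
$\phi_\tau(\bar u_\tau(t))\le V(z^M)+\gamma_\tau(h+\tau)$, and the energies
converge by Assumption \ref{ass:basic}(iii).
\end{proof}

\begin{proof}[Proof of (b)]
The proof has three steps.

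\step{Auxiliary functions}
For large $k\in\N$ let
\[
H_k(x):=\min\Big\{k,\ \inf_{\phi(y)\le\phi(u^0)}
\big[\tfrac12g^2(y)+k\,d(x,y)\big]\Big\}.
\]
This function is $k$-Lipschitz, and $H_k(u(t))\le\frac12g^2(u(t))$ on every
limit curve $u$. Furthermore,
\begin{equation}\label{eq:H}
x_j\to x,\ k_j\to\infty\quad\Longrightarrow\quad
\liminf_jH_{k_j}(x_j)\ge\tfrac12g^2(x).
\end{equation}
Indeed, along a subsequence on which $H_{k_j}(x_j)$ is bounded, almost optimal
points $y_j$ converge to $x$, and Assumption \ref{ass:phi} applies.

If the energies converge, put $P:=\phi_\tau$. Otherwise put $P:=\cY_{1/k}\phi$,
which is upper semicontinuous, increasing in $k$, and at most $\phi$. In both
cases $P$ is bounded below on bounded sets, uniformly in $\tau$ and $k$. Also
$P$ satisfies (V2) when $k\to\infty$ as $\tau\to0$. For $\cY_{1/k}\phi$ this
follows as \eqref{eq:H} does, from the lower semicontinuity and the quadratic
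lower bound of $\phi$.

\step{A uniform estimate}
Fix $k$. We claim that for all small $\tau$ there is $N$, with $h=N\tau\le2/k$,
such that
\begin{equation}\label{eq:key}
P(z^M)+S_M\le\phi(u^0)+\frac1k,\qquad
S_M:=\sum_{m<M}\Big[\frac{d^2(z^m,z^{m+1})}{2h}+hH_k(z^m)\Big],
\end{equation}
for all discrete solutions and all $M$ with $Mh\le k^2$. We also claim that
$N=1$ is possible if energies and speeds converge.

Let $C:=C_{k^2+1}$. Choose $a\in(0,1/k]$ with $k^3\sqrt{Ca}<1/k$, and set
$N:=\lceil a/\tau\rceil$. Suppose that \eqref{eq:key} fails along a sequence
$\tau_j\to0$. Passing to a subsequence, $M$ is constant and the discrete
solutions converge to a limit curve $u$. By Lemma \ref{lem:apriori}(i),
$z^m\to u(ma)$, and $d^2(u(s),u(t))\le C|t-s|$ on $[0,k^2]$. Hence
\[
\lim S_M\le\frac12\int_0^{Ma}|u'|^2+\int_0^{Ma}H_k(u)+k^3\sqrt{Ca}.
\]
Moreover $\limsup P(z^M)\le\phi(u(Ma))$. For $P=\cY_{1/k}\phi$ this follows from
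upper semicontinuity. For $P=\phi_\tau$ it follows from
$\phi_\tau(z^M)\le\phi_\tau(\bar u_\tau(Ma))+o(1)$. By \eqref{eq:EI} we obtain
$\limsup\,(P(z^M)+S_M)\le\phi(u^0)+k^3\sqrt{Ca}$, a contradiction.

Now let energies and speeds converge, and take $N=1$. Along a sequence violating
\eqref{eq:key} we may assume that the solutions converge to $u$ and that
$M\tau\to t$. Then $\limsup S_M\le\frac12\int_0^t(|u'|^2+g^2(u))$. Also
$\limsup\phi_\tau(z^M)\le\phi(u(s))$ for every $s<t$, and for $s=0$ if $t=0$.
Applying \eqref{eq:EI} at time $s$ and letting $s\to t$, we get
$\limsup\,(P(z^M)+S_M)\le\phi(u^0)$, again a contradiction.

\step{The modified energy}
Let $k=k(\tau)\to\infty$ so slowly that \eqref{eq:key} holds for all small
$\tau$. Define
\[
V(x):=\inf\Big\{\phi(u^0)+\frac{1+Mh}{k}-S_M\Big\},
\]
where the infimum is taken over all discrete solutions and all $M\ge0$ with
$z^M=x$ and $Mh\le k^2$, and $\inf\emptyset=+\infty$. The choice $M=0$ gives
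(V1). By \eqref{eq:key}, every competitor has value at least $P(x)+Mh/k$. Hence
$V\ge P$, which gives (V2).

Let $x_j,y_j$ be as in (V3). Since $V(x_j)$ is bounded above and $P(x_j)$ is
bounded below, the competitors for $x_j$ with value at most $V(x_j)+1$ have
$Mh=O(k)$. For large $j$ they satisfy $(M+1)h\le k^2$, so they can be prolonged
by the $N$ steps from $x_j$ to $y_j$. Therefore
\[
V(y_j)\le V(x_j)+\frac hk-\frac{d^2(x_j,y_j)}{2h}-hH_k(x_j).
\]
This means $R(x_j,y_j)\ge H_k(x_j)-1/k$, and (V3) follows from \eqref{eq:H}.
\end{proof}

\subsection{Supplement to Theorem \ref{thm:main}}\label{subsec:suppl}

The new assumption can be checked without knowing the discrete solutions. For
example, \eqref{eq:F} may fail on a small set of energy levels. We write
$|\cdot|$ for Lebesgue measure.

\begin{proposition}\label{prop:levels}
Let Assumption \ref{ass:basic} hold. Let $\Sigma_\tau\subset\R$ and
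$\kappa_\tau>0$, and put $\Sigma'_\tau:=\Sigma_\tau+[-\kappa_\tau\tau,0]$.
Suppose that $\gamma_\tau+|\Sigma_\tau'|=o(\kappa_\tau)$, that
$\chi_\tau(x)\ge2\kappa_\tau$ whenever $\phi_\tau(x)\in\Sigma_\tau$, and that
\eqref{eq:F} holds for sequences with $\phi_\tau(x_\tau)\notin\Sigma_\tau$. Then
Assumption \ref{ass:main} holds with $N_\tau=1$ and $V_\tau\ge\phi_\tau$.
\end{proposition}

\begin{proof}
Choose $c_\tau\to\infty$ with
$c_\tau(\gamma_\tau+|\Sigma'_\tau|)=o(\kappa_\tau)$, and let
\[
W_\tau(x):=\frac{c_\tau}{\kappa_\tau}\,
\big|\Sigma'_\tau\cap(-\infty,\phi_\tau(x)]\big| .
\]
Then $0\le W_\tau\to0$ uniformly. For every admissible step, the difference
quotient in \eqref{eq:corrector} is at least
$-c_\tau\gamma_\tau/\kappa_\tau=o(1)$. If $\phi_\tau(x)\in\Sigma_\tau$, the step
lowers the energy by at least $\kappa_\tau\tau$ for small $\tau$. The quotient
is then at least $c_\tau$.
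\end{proof}

\begin{example}
Let $\SS=\R$ and $\phi(x)=-x$. Let $\phi_\epsilon(0)=0$, with
$\phi_\epsilon'=-\frac12$ on $\lfloor\epsilon^{-1/2}\rfloor$ equally spaced
intervals of length $\epsilon$ in $[0,1]$, and $\phi'_\epsilon=-1$ elsewhere.
Let $\epsilon(\tau)\ge\tau$. Then $\chi_\tau=\frac18$ at the left end of each
interval, so \eqref{eq:F} fails at \emph{every} $x\in[0,1]$. However,
$\chi_\tau\ge\frac18$ everywhere, and $\chi_\tau\ge\frac12$ outside the
$\tau$-neighbourhood of the intervals. Take for $\Sigma_\tau$ the image of this
neighbourhood under $\phi_\tau$, and $\kappa_\tau=\frac1{16}$. Then
$|\Sigma'_\tau|\le4\sqrt\epsilon$, and Proposition \ref{prop:levels} applies.
\end{example}

\begin{example}
Let again $\phi(x)=-x$. Let $\phi_\tau=\phi$ on
$\tau\big(2\Z\cup(2\Z+\frac45)\big)$ and $\phi_\tau=+\infty$ elsewhere. For
$\gamma_\tau<\frac{12}{25}$, the only admissible step leads to the next point on
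the right. Hence Assumption \ref{ass:main} holds with $V_\tau=\phi_\tau$ and
$N_\tau=2$. The discrete speeds alternate between $\frac45$ and $\frac65$, while
the limit has speed $1$. By Theorem \ref{thm:main}(a), no choice of $V_\tau$
works with $N_\tau=1$.
\end{example}

\section{Reverse approximation in metric spaces}\label{sec:reverse}

\subsection{Every curve of maximal slope is a limit}

\begin{theorem}\label{thm:reverse}
Let Assumptions \ref{ass:basic} and \ref{ass:phi} hold, let $g$ be a strong
upper gradient, and let $u$ be a curve of maximal slope for $\phi$. Then there
are functionals $\tilde\phi_\tau\le\phi_\tau$, each differing from $\phi_\tau$
at finitely many points, with the following properties.
\begin{enumerate}
\item[(i)] They satisfy Assumption \ref{ass:basic}, and
$\tilde\phi_\tau(u(0))\to\phi(u(0))$.
\item[(ii)] For small $\tau$, the exact scheme along $\tilde\phi_\tau$ with
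initial value $u(0)$ has solutions. All of them converge to $u$ as $\tau\to0$,
locally uniformly with respect to $d$.
\item[(iii)] If $(\phi_\tau)$ satisfies \eqref{eq:F}, so does
$(\tilde\phi_\tau)$.
\item[(iv)] If $\phi_\tau=\phi$, then $\tilde\phi_\tau\to\phi$ uniformly.
\end{enumerate}
\end{theorem}

Since $\tilde\phi_\tau\le\phi_\tau$, $\Gamma$-convergence to $\phi$ is preserved.
The constant family satisfies \eqref{eq:F} by \cite[Proposition 4.1]{F}. Hence,
for $\phi$ as in the theorem, \emph{a curve is of maximal slope if and only if
it is a limit curve along some family satisfying Assumption \ref{ass:basic} and
\eqref{eq:F}.}

\subsection{Two lemmas}

The general strategy is taken from \cite{FS}. One approximates $u$ by minimal
solutions of perturbed problems (see also \cite{F2}), and confines the scheme to
sample points on the curve, where it must advance at every step. The difference
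is that we perturb the energy only on the range of $u$, by composing it with a
function of one variable. This needs no smooth extension.

In this subsection we assume only that $g$ is a strong upper gradient, that $u$
is a curve of maximal slope, and that $g$ is lower semicontinuous on
$\cR:=u([0,T])$. Put $E:=\phi\circ u$ and suppose $E(T)<E(0)$. By
\eqref{eq:cms}, $\phi$ is continuous and injective on the compact set $\cR$. So
it is a homeomorphism from $\cR$ onto $[E(T),E(0)]$.

For $q\in\N$ choose $0=t_0<\dots<t_q=T$ such that the values $E(t_i)$ are
equidistant. We call $I_i:=[t_{i-1},t_i]$ \emph{critical} if it meets the
compact set $Z:=\{t\in[0,T]:g(u(t))=0\}$.

The first lemma replaces waiting at critical points by slow motion.

\begin{lemma}\label{lem:slow}
There are a function $F=\phi-\zeta\circ\phi$ on $\cR$, an injective absolutely
continuous curve $v:[0,T]\to\cR$, and a lower semicontinuous function
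$G\le g\circ v$ on $[0,T]$ with the following properties.
\begin{enumerate}
\item[(i)] $|v'|=G>0$ a.e., and $F(v(s))-F(v(t))=\int_s^tG^2$ for $s\le t$.
\item[(ii)] $v(t_i)=u(t_i)$ and $v(I_i)=u(I_i)$. On non-critical intervals,
$v=u$ and $G=g\circ u$ a.e.
\item[(iii)] $\zeta$ is nonnegative, nondecreasing and $1$-Lipschitz. It is
constant on $E(I_i)$ if $I_i$ is not critical.
\item[(iv)] As $q\to\infty$, $\max\zeta\to0$ and $\max_i\diam u(I_i)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_i:=|I_i\setminus Z|/|I_i|$. This is positive because $E$ is not
constant on $I_i$. Let $\zeta$ vanish at $E(T)$ and have slope $1-\theta_i$ on
$E(I_i)$. Then (iii) holds.

The set $E(Z)$ is compact. It is negligible, because $E$ is absolutely
continuous and $E'=0$ a.e.\ on $Z$. So the total length of the intervals
$E(I_i)$ meeting $E(Z)$ tends to $0$, and $\max\zeta\to0$. The diameters tend to
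$0$ because $(\phi|_\cR)^{-1}$ is uniformly continuous. This proves (iv).

Let $\theta$ be the lower semicontinuous step function equal to $\theta_i$
inside $I_i$ and to the smallest adjacent value at each node. Put
\[
\xi(t):=\int_{[0,t]\setminus Z}\frac{dr}{\theta(r)} .
\]
Then $\xi(t_i)=t_i$, and $\xi$ is constant on an interval exactly when $u$ is.
Therefore $v(\xi(t)):=u(t)$ defines a continuous injective curve. With
$G:=\theta\cdot(g\circ v)$, property (ii) holds. A change of variables gives
$|\{G=0\}|=\int_Z\xi'=0$ and
\[
\int_{\xi(s)}^{\xi(t)}G^p=\int_s^t\theta^{p-1}g^p(u)\qquad(p=1,2).
\]
For $p=1$ the right-hand side is the length of $u$ on $[s,t]$, which equals the
length of $v$ on $[\xi(s),\xi(t)]$. For $p=2$ it is $F(u(s))-F(u(t))$. This
proves (i).
\end{proof}

For $\tau>0$ we set
\[
L:=\lfloor T/\tau\rfloor,\qquad y_n:=v(n\tau),\qquad F_n:=F(y_n)
\qquad(0\le n\le L).
\]
The second lemma shows that the scheme restricted to these points follows $v$.

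\begin{lemma}\label{lem:chain}
Let numbers $d_\tau(n,m)$ satisfy
$|d_\tau(n,m)-d(y_n,y_m)|\le\kappa_\tau d(y_n,y_m)$, with $\kappa_\tau\to0$.
Let $n_0=0$, and let $n_{k+1}$ be any minimizer of
$m\mapsto F_m+d_\tau^2(n_k,m)/2\tau$ on $\{0,\dots,L\}$. Then, for small $\tau$,
$n_k\ge\min\{k,L\}$ for all $k$, and
$\max_{k\le L}\tau|n_k-k|\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Since $F_n$ is strictly decreasing in $n$, $n_k=L$ implies $n_{k+1}=L$. Let
$n=n_k<L$ and $m=n_{k+1}$. Compare $m$ with $n+1$, and use
$d^2(y_n,y_{n+1})\le\tau\int_{n\tau}^{(n+1)\tau}G^2$. For
$\kappa_\tau\le\frac14$ this gives
\begin{equation}\label{eq:chain}
F_n-F_m\ge(1-3\kappa_\tau)\Big[\frac{d^2(y_n,y_m)}{2\tau}
+\frac12\int_{n\tau}^{(n+1)\tau}G^2\Big]>0 .
\end{equation}
Hence $m>n$, which proves the first claim.

The functions $z_\tau(t):=\tau n_{\lfloor t/\tau\rfloor}$ are nondecreasing on
$[0,T]$. By Helly's theorem, it suffices to show that every pointwise limit $z$
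along a sequence $\tau_j\to0$ is the identity. The convergence is then uniform
by monotonicity.

We know that $z(0)=0$ and $z(t)\ge t$. By \eqref{eq:chain} and Lemma
\ref{lem:apriori}(iii), the curve $w:=v\circ z$ is absolutely continuous. So
$z=v^{-1}\circ w$ is continuous. Let $z(t)<T$. We sum \eqref{eq:chain} over
$k<\lfloor t/\tau\rfloor$, and use Lemma \ref{lem:apriori}(iii), Fatou's lemma
and the lower semicontinuity of $G$:
\begin{equation}\label{eq:limitchain}
\int_0^{z(t)}G^2\ge\frac12\int_0^t|w'|^2+\frac12\int_0^tG^2(z).
\end{equation}
The curves $w|_{[0,r]}$ and $v|_{[0,z(r)]}$ have the same length for every $r$.
Passing to arc length, we find for every Borel function $H\ge0$
\[
\int_0^{z(t)}HG=\int_0^tH(z)\,|w'| .
\]
For $H=G$, comparison with \eqref{eq:limitchain} shows that $|w'|=G(z)$ a.e.\ on
$(0,t)$. Now let $H=1/G$ where $0<G<\infty$, and $H=0$ elsewhere. Since
$0<G<\infty$ a.e., we get $z(t)\le t$. Thus $z(t)=t$ as long as $z(t)<T$, and by
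continuity $z$ is the identity.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:reverse}]
We assume that $u$ is not constant. For constant $u$ one has $g(u(0))=0$, and
the same argument works with $\cR=U=\{u(0)\}$ and $F=\phi$.

\step{Construction}
For large $j\in\N$ apply Lemma \ref{lem:slow} with $T=j$. Take $q$ so large that
$(E(0)-E(T))/q$, $\max\zeta$ and all $\diam u(I_i)$ are at most $1/j$. For small
$\tau$, depending on $j$, we have
\begin{equation}\label{eq:wall}
\cY_\tau\phi_\tau(x)\ge\phi(x)-1/j\qquad\text{for all }x\in\cR .
\end{equation}
Otherwise there are $\tau_l\to0$, points $x_l\to x$ in $\cR$, and points $x_l'$
with
\[
\phi_{\tau_l}(x'_l)+d^2(x_l,x'_l)/2\tau_l<\phi(x_l)-1/j .
\]
Assumption \ref{ass:basic}(i) forces $d(x_l,x_l')\to0$. Then Assumption
\ref{ass:basic}(iii) and the continuity of $\phi$ on $\cR$ give
$\phi(x)\le\phi(x)-1/j$, which is absurd.

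Put $U:=\{y_0,\dots,y_L\}$. Define $\tilde\phi_\tau:=F-2/j$ on $U$, and
$\tilde\phi_\tau:=\phi_\tau$ elsewhere. By \eqref{eq:wall},
$\tilde\phi_\tau<\cY_\tau\phi_\tau\le\phi_\tau$ on $U$. So from a point of $U$,
staying put is better than moving to any point outside $U$. The exact scheme
starting from $y_0=u(0)$ is therefore the one of Lemma \ref{lem:chain}, with
$d_\tau(n,m)=d(y_n,y_m)$. For small $\tau$, all its solutions are within $2/j$
of $u$ on $[0,j]$.

Let $j=j(\tau)\to\infty$ slowly enough for these statements to hold. This proves
(ii). On $U$ we have $\phi-3/j\le\tilde\phi_\tau\le\phi$. Since both
$(\phi_\tau)$ and $\phi$ satisfy Assumption \ref{ass:basic}, (i) and (iv) follow.

\step{Condition \eqref{eq:F}}
Let $\tilde\chi_\tau:=(\tilde\phi_\tau-\cY_\tau\tilde\phi_\tau)/\tau$. Outside
$U$ we have $\tilde\chi_\tau\ge\chi_\tau$. So it suffices to consider controlled
sequences $x_l=u(s_l)\wto x$ with $x_l\in U$ for $\tau=\tau_l$ and
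$s_l\le j(\tau_l)$. Passing to a subsequence, $s_l\to s\in[0,\infty]$.

Suppose $s=\infty$. Since $(x_l)$ is bounded, $E$ is bounded below, and thus
$\int_0^\infty g^2(u)<\infty$. Hence there are $s'_l\in[s_l,s_l+1]$ with
$g(u(s'_l))\to0$ and $d(u(s'_l),x_l)\to0$. By Assumption \ref{ass:phi},
$g(x)=0$, and there is nothing to prove.

Suppose $s<\infty$, so that $x=u(s)$, and let $0<c<g(x)$. Then $g\circ u>c$ on a
neighbourhood $J$ of $s$ in $[0,\infty)$, and $E$ is strictly decreasing on $J$.
Recall that $|E(I_i)|\le1/j\to0$. So for large $l$, all the intervals $I_i$
meeting a fixed smaller neighbourhood $J'$ of $s$ lie in $J$, and they are not
critical. On $J'$ we then have $v=u$ and $G>c$ a.e. Since $v$ is injective,
$x_l=y_n$ with $n\tau_l=s_l$. Testing with $y_{n+1}$ gives
\[
\tilde\chi_{\tau_l}(x_l)\ge\frac1{2\tau_l}\int_{s_l}^{s_l+\tau_l}G^2
\ge\frac{c^2}2 .
\]
This proves (iii).
\end{proof}

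\section{De Giorgi's conjecture in Banach spaces}\label{sec:DG}

\subsection{Perturbations with vanishing Lipschitz constant}

Let $X$ be a real Banach space with its norm topology. If $\phi$ is continuously
Fr\'echet differentiable, then $g=\|D\phi\|$ is a continuous strong upper
gradient. In a Hilbert space, its curves of maximal slope are the solutions of
$u'=-\nabla\phi(u)$. No compactness is assumed in this section.

\begin{theorem}\label{thm:DG}
Let $\phi\in C^1(X)$ satisfy $\phi\ge-A-B\|\cdot\|^2$. For a curve
$u:[0,\infty)\to X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $u$ is a curve of maximal slope for $\phi$.
\item[(ii)] There are $\psi_\tau:X\to\R$ with $\Lip[\psi_\tau]\to0$ such that,
for all small $\tau$, the exact scheme along $\phi+\psi_\tau$ with initial value
$u(0)$ has exactly one solution $(u^n_\tau)_{n\ge0}$, and $\bar u_\tau\to u$
locally uniformly as $\tau\to0$.
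\item[(iii)] There are $\psi_\tau$ with $\Lip[\psi_\tau]\to0$ such that $u$ is a
pointwise limit of solutions of this scheme along some sequence $\tau_j\to0$.
\end{enumerate}
\end{theorem}

Differentiability cannot be replaced by Lipschitz continuity, even on the real
line. In particular, the uniform convergence in Theorem \ref{thm:reverse}(iv)
cannot be improved to convergence of the Lipschitz seminorms.

\begin{example}
Let $\phi(x)=\min\{2x,-x\}$. Then $g=2$ on $(-\infty,0)$ and $g=1$ on
$[0,\infty)$, and $u(t)=t$ is a curve of maximal slope. Let
$\Lip[\psi]\le\frac14$ and $\psi(0)=0$. From any $x\le0$, the functional
$\phi(y)+\psi(y)+(y-x)^2/2\tau$ is at least $-\frac{25}{32}\tau$ for $y\ge0$,
and at most $-\frac32\tau$ at $y=x-2\tau$. So the scheme starting from $0$ never
enters $(0,\infty)$.
\end{example}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:DG}]
Clearly (ii) implies (iii). Assume (iii), normalize $\psi_\tau(u(0))=0$, and put
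$\phi_\tau:=\phi+\psi_\tau$. Parts (i) and (iii) of Assumption \ref{ass:basic}
hold. Testing with $x_j+\tau_je$ for arbitrary $e\in X$ gives \eqref{eq:F}. The
proof of Theorem \ref{thm:main}(a) now applies with $N=1$ and $V=\phi_\tau$.
Compactness is not needed there, because convergence is given and
$R=\chi_\tau\ge0$. Hence (i) holds.

Assume (i). If $u$ is constant, then $D\phi(u(0))=0$, and we may take
$\psi_\tau=\eta_\tau\|\cdot-u(0)\|$ with $\eta_\tau\to0$ slowly. Otherwise fix
$\eta>0$ and $T>1$ with $E(T)<E(0)$. For every small $\tau$ we construct $\psi$
with $\Lip[\psi]\le5003\,\eta$ such that the scheme has exactly one solution,
and this solution is within $2\eta$ of $u$ on $[0,T-1]$. Letting $\eta\to0$ and
$T\to\infty$ slowly as $\tau\to0$ then gives (ii).

Let $Q$ be the closed convex hull of $\cR$, and $\Lambda:=\max_Q\|D\phi\|$.
Since $Q$ is compact, $\|D\phi(y)-D\phi(y')\|$ is uniformly small when $y'\in Q$
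and $\|y-y'\|$ is small. Below, $o(1)$ refers to $\tau\to0$ and is uniform in
all indices.

\step{The energy on the range of $u$}
We fix $q$ in Lemma \ref{lem:slow} so large that
\begin{equation}\label{eq:q}
\begin{gathered}
\diam u(I_i)\le\eta\ \text{ for all }i,\qquad
\|D\phi\|\le\eta\ \text{ on $u(I_i)$ for critical }I_i,\\
F-\phi\ \text{ is $\eta$-Lipschitz on }\cR .
\end{gathered}
\end{equation}
The first two properties follow from Lemma \ref{lem:slow}(iv). If the third
failed for infinitely many $q$, there would be $x_q,x'_q\in\cR$ with
\begin{equation}\label{eq:contra}
\eta\|x_q-x_q'\|<\zeta(\phi(x_q))-\zeta(\phi(x_q'))
\le\min\{\max\zeta,\ \phi(x_q)-\phi(x_q')\}.
\end{equation}
Since $\max\zeta\to0$, along a subsequence $x_q$ and $x'_q$ have a common limit
$x\in\cR$. The interval $[\phi(x_q'),\phi(x_q)]$ meets $E(I_i)$ for some
critical $I_i$. Hence $\phi(x)$ belongs to the closed set $E(Z)$. As $\phi$ is
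injective on $\cR$, we get $D\phi(x)=0$. But then
$\phi(x_q)-\phi(x'_q)=o(\|x_q-x_q'\|)$, contradicting \eqref{eq:contra}.

\step{Moving the sample points}
The norm need not be smooth, so $y_{n+1}$ need not be almost stationary for the
step from $y_n$. We correct this by a small displacement. The curve $v$ is
$\Lambda$-Lipschitz. For $n<L$ put
\begin{gather*}
p_n:=D\phi(y_n),\qquad a_n:=\|p_n\|,\qquad e_n:=(y_{n+1}-y_n)/\tau,\\
\Delta_n(e):=\langle p_n,e\rangle+\tfrac12\|e\|^2+\tfrac12a_n^2
\ \ge\ \tfrac12(\|e\|-a_n)^2 .
\end{gather*}
Call $n$ \emph{fast} if $a_n\ge1000\,\eta$, and \emph{slow} otherwise.

Let $n$ be fast. By \eqref{eq:q}, for small $\tau$ the interval
$[n\tau,(n+2)\tau]\cap[0,T]$ meets no critical interval, and $G=a_n+o(1)$ a.e.\
on it. Therefore $\|e_n\|\le a_n+o(1)$, and
\begin{equation}\label{eq:drop}
F_n-F_{n+i}=\phi(y_n)-\phi(y_{n+i})=i\tau\,(a_n^2+o(1))
\qquad(i=1,2,\ n+i\le L).
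\end{equation}
It follows that $\langle p_n,e_n\rangle=-a_n^2+o(1)$. So
$\Delta_n(e_n)\le\omega^2$ for some $0<\omega=o(1)$. Ekeland's principle
provides $\tilde e_n$ with
\begin{equation}\label{eq:ek}
\|\tilde e_n-e_n\|\le\omega,\qquad\Delta_n(\tilde e_n)\le\omega^2,\qquad
\Delta_n\ge\Delta_n(\tilde e_n)-\omega\|\cdot-\tilde e_n\| .
\end{equation}
For slow $n$ put $\tilde e_n:=e_n$. Define
\[
x_0:=y_0,\qquad x_{n+1}:=x_n+\tau\tilde e_n,\qquad U:=\{x_0,\dots,x_L\}.
\]
Then $\|x_n-y_n\|\le T\omega$. The sequence $\phi(y_n)$ decreases, by at least
$\eta^2\tau$ at each fast index. Hence, for $n<m$,
\begin{equation}\label{eq:bilip}
\|(x_m-x_n)-(y_m-y_n)\|\le\frac{\omega}{\eta^2}\big(\phi(y_n)-\phi(y_m)\big)
\le\frac{\omega\Lambda}{\eta^2}\|y_m-y_n\| .
\end{equation}
In particular, for small $\tau$ the points $x_n$ are distinct, and Lemma
\ref{lem:chain} applies with $d_\tau(n,m):=\|x_n-x_m\|$.

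Integrate $D\phi$ along the segments $[x_n,x_m]$ and $[y_n,y_m]$. By
\eqref{eq:bilip},
\[
\phi(x_m)-\phi(x_n)=\phi(y_m)-\phi(y_n)+o(1)\|y_m-y_n\|.
\]
Together with \eqref{eq:q}, this shows that $\psi_0(x_n):=F_n-\phi(x_n)$ is
$2\eta$-Lipschitz on $U$ for small $\tau$. We extend $\psi_0$ to $X$ with the
same constant.

\step{Confinement}
For $n<L$ let $\Phi_n:=\phi+\psi_0+\|\cdot-x_n\|^2/2\tau$. We claim that for
small $\tau$
\begin{equation}\label{eq:conf}
\Phi_n(y)\ge\min_U\Phi_n-4012\,\eta\dist(y,U)\qquad\text{for all }y\in X .
\end{equation}
Write $a:=a_n$ and $b:=a+3\eta$. There is $r>0$, independent of $n$ and $\tau$,
such that for small $\tau$ we have $\|D\phi-p_n\|\le\eta$ on the closed ball
$\cB$ of radius $2r$ around $x_n$. On $\cB$, the function $\phi+\psi_0-p_n$ is
thus $3\eta$-Lipschitz, and $\phi+\psi_0$ is $b$-Lipschitz.

We may assume that $\Phi_n(y)<\min_U\Phi_n$. Write $y=x_n+\tau e$. For small
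$\tau$, the inequality $\Phi_n(y)<\Phi_n(x_n)$ and the quadratic lower bound
give $\tau\|e\|<r$. The Lipschitz bound then gives $\|e\|<2b$. Let $x_m$ be a
point of $U$ nearest to $y$, and $\rho:=\|y-x_m\|$. Then $\rho\le\tau\|e\|$, so
$x_m\in\cB$.

If $n$ is slow, \eqref{eq:conf} follows from
\[
\Phi_n(x_m)-\Phi_n(y)\le b\rho+\|e\|\rho+\frac{\rho^2}{2\tau}
\le4b\rho\le4012\,\eta\rho .
\]

Let $n$ be fast. For small $\tau$ we have $x_{n+1}\in\cB$, $\omega\le\eta$ and
$\|e-\tilde e_n\|\le4a$. By \eqref{eq:ek},
\begin{equation}\label{eq:fast}
\begin{split}
0>\Phi_n(y)-\Phi_n(x_{n+1})
&\ge\tau\big[\Delta_n(e)-\Delta_n(\tilde e_n)-3\eta\|e-\tilde e_n\|\big]\\
&\ge-4\eta\|y-x_{n+1}\| .
\end{split}
\end{equation}
So it suffices to show $\|y-x_{n+1}\|\le12\rho$. This is trivial if $m=n+1$, so
let $m\neq n+1$. The first line of \eqref{eq:fast} yields
$\Delta_n(e)\le\omega^2+12\eta a\le\frac{13}{1000}a^2$. Consequently
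$\big|\|e\|-a\big|\le a/6$, and
\[
|\langle p_n,e\rangle+a^2|
=\big|\Delta_n(e)+\tfrac12(a^2-\|e\|^2)\big|\le a^2/5 .
\]
Since $(\phi+\psi_0)(x_n)=F_n$, we deduce
\[
\big|(\phi+\psi_0)(y)-(F_n-a^2\tau)\big|\le a^2\tau/4 .
\]
On the other hand, $(\phi+\psi_0)(x_m)=F_m$. If $m\le n$, then $F_m\ge F_n$. If
$m\ge n+2$, then $F_m\le F_n-\frac74a^2\tau$ by \eqref{eq:drop}. In both cases
$b\rho\ge a^2\tau/2$, and so $\rho\ge a\tau/3$. Hence
$\|y-x_{n+1}\|\le4a\tau\le12\rho$, and \eqref{eq:conf} is proved.

Put $\psi_1:=\psi_0+5000\,\eta\dist(\cdot,U)$ and
$\Psi_n:=\phi+\psi_1+\|\cdot-x_n\|^2/2\tau$. By \eqref{eq:conf},
\[
\Psi_n\ge\min_U\Phi_n+\eta\dist(\cdot,U).
\]
So the set $\cM_n$ of minimizers of $\Psi_n$ on $X$ is the set of minimizers of
$\Phi_n$ on $U$. As $U$ is finite and $\Psi_n$ is continuous, there is
$c\in(0,\eta)$, depending on $\tau$, such that
\begin{equation}\label{eq:sharp}
\Psi_n\ge\min\Psi_n+c\dist(\cdot,\cM_n)\qquad(n<L).
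\end{equation}

\step{Existence and uniqueness for all times}
Let $c_k:=4^{-k}c$. Starting from $u^0=u(0)$, we define points $u^k$
recursively. The function
\[
\Theta_k:=\phi+\psi_1+\sum_{1\le i<k}c_i\|\cdot-u^i\|
+\frac{\|\cdot-u^{k-1}\|^2}{2\tau}
\]
is continuous, and bounded below for $\tau<1/(2B)$. By Ekeland's principle we
can choose $u^k$ with
$\Theta_k\ge\Theta_k(u^k)-\frac12c_k\|\cdot-u^k\|$. Define
\[
\psi_2:=\sum_{i\ge1}c_i\big(\|\cdot-u^i\|-\|u^i\|\big),\qquad
\psi:=\psi_1+\psi_2 .
\]
Then $\Lip[\psi_2]\le c/3$ and $\Lip[\psi]\le5003\,\eta$. Since
$\sum_{i>k}c_i=c_k/3$, the functional $\phi+\psi+\|\cdot-u^{k-1}\|^2/2\tau$
exceeds its value at $u^k$ by at least $\frac16c_k\|\cdot-u^k\|$. Thus $(u^k)$
is the unique solution of the exact scheme along $\phi+\psi$.

By \eqref{eq:sharp} and $\Lip[\psi_2]<c$, every minimizer of $\Psi_n+\psi_2$
lies in $\cM_n$. Hence $u^k=x_{n_k}$, with $(n_k)$ as in Lemma \ref{lem:chain},
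until the index $L$ is reached. By that lemma, for small $\tau$ this does not
happen before time $T-\frac12$. For $t\le T-1$ and $k=\lceil t/\tau\rceil$ we
conclude that
\[
\|u^k-u(t)\|\le\|x_{n_k}-y_{n_k}\|+\|y_{n_k}-v(t)\|+\|v(t)-u(t)\|
\le o(1)+\eta .
\]
This is at most $2\eta$ for small $\tau$, as required.
\end{proof}

\section{Some final remarks}\label{sec:final}

The necessity of Assumption \ref{ass:main} has been proved only for $\sigma=d$.
For a weaker topology, the distances $d(z^m,z^{m+1})$ in \eqref{eq:key} need not
converge, and we do not know whether the assumption is still necessary.

The two converse results in metric spaces use the lower semicontinuity of $g$
from Assumption \ref{ass:phi}. Theorem \ref{thm:reverse} also uses the
continuity of the energy along $u$, so it does not cover weak upper gradients.

Finally, we have not decided whether Theorem \ref{thm:DG} extends to $C^1$
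perturbations of convex lower semicontinuous functionals. Such functionals are
covered by Theorem \ref{thm:reverse} whenever its hypotheses hold, but with
perturbations that are small only in the uniform norm.

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in
metric spaces and in the space of probability measures}, Birkh\"auser, Basel,
2005.

\bibitem{ABZ} N.~Ansini, A.~Braides and J.~Zimmer, \emph{Minimising movements
for oscillating energies: the critical regime}, arXiv:1605.01885.

\bibitem{BCGS} A.~Braides, M.~Colombo, M.~Gobbino and M.~Solci, \emph{Minimizing
movements along a sequence of functionals and curves of maximal slope},
C.~R.~Acad.\ Sci.\ Paris, Ser.~I 354 (2016), 685--689.

\bibitem{DG} E.~De Giorgi, \emph{New problems on minimizing movements}, in
Boundary value problems for partial differential equations and applications,
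Masson, Paris, 1993, 81--98.

\bibitem{E} I.~Ekeland, \emph{On the variational principle}, J.~Math.\ Anal.\
Appl.\ 47 (1974), 324--353.

\bibitem{F} F.~Flei{\ss}ner, \emph{$\Gamma$-convergence and relaxations for
gradient flows in metric spaces: a minimizing movement approach},
arXiv:1603.02822. Statement numbers refer to the version of March 2016.

\bibitem{F2} F.~Flei{\ss}ner, \emph{Minimal solutions to generalized
$\Lambda$-semiflows and gradient flows in metric spaces}, arXiv:1711.07242.

\bibitem{FS} F.~Flei{\ss}ner and G.~Savar\'e, \emph{Reverse approximation of
gradient flows as Minimizing Movements: a conjecture by De Giorgi}, Ann.\ Sc.\
Norm.\ Super.\ Pisa Cl.\ Sci.\ (5) 20 (2020), 677--720.

\bibitem{G} M.~Gobbino, \emph{Minimizing movements and evolution problems in
Euclidean spaces}, Ann.\ Mat.\ Pura Appl.\ 176 (1999), 29--48.

\bibitem{GPT} G.~G\"otzmann, J.-F.~Pietschmann and A.~Tribuzio, \emph{Perturbed
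minimizing movements of time-dependent functionals on metric spaces},
arXiv:2611.37556.

\bibitem{MS} M.~Muratori and G.~Savar\'e, \emph{Gradient flows and Evolution
Variational Inequalities in metric spaces. II: Variational convergence},
arXiv:2612.15092.

\bibitem{O} C.~Ortner, \emph{Two variational techniques for the approximation of
curves of maximal slope}, technical report, Oxford University Computing
Laboratory, 2005.

\bibitem{SS} E.~Sandier and S.~Serfaty, \emph{Gamma-convergence of gradient
flows with applications to Ginzburg--Landau}, Comm.\ Pure Appl.\ Math.\ 57
(2004), 1627--1672.

\bibitem{W} J.~C.~Willems, \emph{Dissipative dynamical systems, Part I: General
theory}, Arch.\ Rational Mech.\ Anal.\ 45 (1972), 321--351.

\end{thebibliography}
\end{document}
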